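\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Quasiconformal weighted Bergman spaces: a short proof]{A short proof of the characterizations of quasiconformal weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koskela, Li and Pandey characterized the quasiconformal mappings $f$ in $A^p_\alpha(\D)$ through the areas of superlevel sets, the measures of boundary superlevel sets, the averaged derivative and, for $\alpha\le0$, the lengths of level sets. We give a short proof of their theorem for the full range of parameters. One energy estimate for a truncation of $\log|f|$ traps each superlevel set between two unions of radial segments, and the area and boundary criteria follow at once. The length criterion then comes from Jensen's inequality, and the derivative criterion from the Koebe theorem and one substitution. We also give a short self-similar example showing that the restriction $\alpha\le0$ is sharp.
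\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The integrability of an injective mapping of the unit disk $\D$ can often be read off from the geometry of the sets where the mapping is large. This note concerns criteria of that kind for quasiconformal mappings.

Given $p>0$ and $\alpha>-1$, we write $f\in A^p_\alpha(\D)$ for a measurable, not necessarily holomorphic, function $f$ if
$$
\int_\D|f(z)|^p(1-|z|)^\alpha\,dA(z)<\infty .
$$
The weight $(1-|z|^2)^\alpha$ defines the same class.

For conformal mappings, criteria involving the maximum modulus appear in the work of Baernstein, Girela and Pel\'aez \cite{BGP} and of P\'erez-Gonz\'alez and R\"atty\"a \cite{PR}. Betsakos, Karafyllia and Karamanlis \cite{BKK} gave a criterion involving the hyperbolic distance to the level sets, and Karafyllia and Karamanlis \cite{KK} gave criteria involving harmonic measure and area.

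On the quasiconformal side, Hardy spaces were studied by Zinsmeister \cite{Zin} and by Astala and Koskela \cite{AK}, and their weighted versions by Benedict, Koskela and X.~Li \cite{BKL}. Building on that theory, Koskela, C.~Li and Pandey \cite{KLP} recently proved the two theorems below. The statements are theirs; our aim is to simplify the proofs.

\subsection{Main results}
Throughout, $f:\D\to\Omega\subsetneq\mathbb C$ is a $K$-quasiconformal homeomorphism and $\T:=\partial\D$. Let $N_f\subset\T$ be the set where $f$ has no finite radial limit $f(\omega)$; it has length zero \cite[p.~21]{AK}. For $r>0$ put
\begin{gather*}
U_r:=\{z\in\D:|f(z)|>r\},\qquad F_r:=\{z\in\D:|f(z)|=r\},\\
E_r:=\{\omega\in\T\setminus N_f:|f(\omega)|>r\}.
\end{gather*}
We write $|V|$ for area and $\HH^1$ for one-dimensional Hausdorff measure. The averaged derivative of $f$ is
$$
a_f(z):=\exp\Bigl(\frac1{2|B_z|}\int_{B_z}\log J_f\,dA\Bigr),
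\qquad B_z:=B\Bigl(z,\frac{1-|z|}2\Bigr).
$$

\begin{thm}[{\cite[Theorem 1.1]{KLP}}]\label{main}
For all $p>0$ and $\alpha>-1$, these four statements are equivalent:
\begin{enumerate}
\item[(1)] $f\in A^p_\alpha(\D)$;
\item[(2)] $\displaystyle\int_0^\infty r^{p-1}|U_r|^{\frac{\alpha+2}2}\,dr<\infty$;
\item[(3)] $\displaystyle\int_0^\infty r^{p-1}\HH^1(E_r)^{\alpha+2}\,dr<\infty$;
\item[(4)] $a_f\in A^p_{\alpha+p}(\D)$.
\end{enumerate}
They all follow from
\begin{enumerate}
\item[(5)] $\displaystyle\int_0^\infty r^{p-1}\HH^1(F_r)^{\alpha+2}\,dr<\infty$,
\end{enumerate}
and they are equivalent to \textup{(5)} if $-1<\alpha\le0$.
\end{thm}

The proof in \cite{KLP} imports two results from Hardy space theory. One is the boundary distortion estimate \cite[Lemma 4.2]{AK}, which is combined there with a density lemma, an averaging over shadows and a separate modulus argument. The other is \cite[Theorem 1.1]{BKL}, which rests on Carleson measures, nontangential maximal functions and a good-$\lambda$ inequality.

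We use neither result. Instead, Lemma~\ref{comb} compares $U_r$ and $E_r$ with a single number, the depth to which $U_r$ reaches into the disk. Its proof needs only a change of variables, Fubini's theorem and the Cauchy--Schwarz inequality, and it gives the equivalence of (1), (2) and (3) in one step. Beyond textbook facts and the radial limits needed to define $E_r$, we quote only the local Koebe estimates \eqref{koebe}, and only for condition (4).

Several of the ideas have earlier sources. Our depth condition \eqref{depthcond} is a form of the hyperbolic distance condition of \cite{BKK}, and comparing sets at two different levels is also the method of \cite{KLP}. Part (a) of Lemma~\ref{comb} is the radial modulus estimate used in \cite{AK,BKL,KLP}. The simplification is that the same estimate, together with one well-chosen circle as in the Courant--Lebesgue lemma, also gives the converse part (b). For (5) we use the classical length--area principle \cite[Chapter 2]{Hay}; starting from (2) rather than (1) removes the weights and the crosscut argument of \cite{KLP}. Our proof that (4) implies (1) is a Hardy inequality. It is a one-step version of the radial chain argument by which Das \cite[Theorem 1.1]{Das} proved the corresponding equivalence for quasiregular mappings.

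We also reprove that the last assertion of Theorem~\ref{main} fails for positive $\alpha$.

\begin{thm}[{\cite[Theorem 1.2]{KLP}}]\label{sharp}
Given $\alpha>0$, there is a bounded quasiconformal mapping $f$ of $\D$ with $f(0)=0$ which, for every $p>0$, satisfies \textup{(1)} but not \textup{(5)}.
\end{thm}

In place of the snowflake and the extension theorem used in \cite{KLP}, we adapt the Cantor set construction of Gehring and V\"ais\"al\"a \cite{GV}.

Section~\ref{prelim} fixes the notation and contains the two lemmas we need. Theorem~\ref{main} is proved in Section~\ref{proofmain} and Theorem~\ref{sharp} in Section~\ref{example}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
For $\beta>-1$ and measurable $V\subset\D$, let $|V|_\beta:=\int_V(1-|z|)^\beta\,dA$. The \emph{comb} with measurable base $G\subset\T$ and height $h\in[0,1/2]$ is
$$
\mathcal C(G,h):=\{t\omega:\omega\in G,\ 1-h<t<1\}.
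$$
Integration in polar coordinates gives
\begin{equation}\label{combarea}
\frac{\HH^1(G)\,h^{\beta+1}}{2(\beta+1)}
\le|\mathcal C(G,h)|_\beta
\le\frac{\HH^1(G)\,h^{\beta+1}}{\beta+1}.
\end{equation}

Let $M(s):=\max_{|z|=s}|f(z)|$, which is increasing because $f$ is open. Fix a point $y\in\partial\Omega$ nearest to $f(0)$, and put $r_0:=\max\{M(1/2),|y|\}$. The \emph{depth} of $U_r$ is
$$
\delta(r):=\sup\{1-|z|:z\in U_r\},
$$
with $\delta(r):=0$ if $U_r$ is empty. For $r>r_0$ we have $\delta(r)\le1/2$, and, since $U_r$ is open and $M$ is increasing,
\begin{equation}\label{depth}
M(s)>r\quad\Longleftrightarrow\quad s>1-\delta(r),\qquad 0\le s<1 .
\end{equation}

\subsection{Quasiconformal mappings}
That the homeomorphism $f$ is $K$-quasiconformal means that $f\in W^{1,2}_{\rm loc}$ and $|Df|^2\le KJ_f$ almost everywhere, where $|Df|$ is the operator norm. We use these textbook facts; see \cite{AIM}. The inverse of $f$ is $K$-quasiconformal. The formula $\int_\D(\varphi\circ f)J_f\,dA=\int_\Omega\varphi\,dA$ holds for Borel $\varphi\ge0$. A continuous $W^{1,2}_{\rm loc}$ function is locally absolutely continuous on almost every ray from $0$ and on almost every circle about $0$, with derivative given by its weak gradient.

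For condition (4) we need the Koebe estimates. With $d(z):=\dist(f(z),\partial\Omega)$, there is $C=C(K)$ such that for all $z\in\D$,
\begin{equation}\label{koebe}
\frac{d(z)}C\le a_f(z)(1-|z|)\le C\,d(z),
\qquad \diam f(B_z)\le C\,d(z).
\end{equation}
The first is due to Astala and Gehring \cite{AG}. The second is the standard local distortion bound; see \cite[Lemma 2.1]{AK}.

\subsection{Preliminary results}
The first lemma carries most of the proof.

\begin{lem}\label{comb}
Let $\Lambda:=e^{128\pi K}$. For every $r>r_0$ there are measurable sets $G,G'\subset\T$ such that
\begin{enumerate}
\item[(a)] $U_{\Lambda r}\subset\mathcal C(G,\delta(r))$, \ $E_{\Lambda r}\subset G$ \ and \ $\HH^1(G)\le\frac12\delta(r)$;
\item[(b)] $U_r\supset\mathcal C(G',\delta(\Lambda r))$, \ $E_r\supset G'$ \ and \ $\HH^1(G')\ge\frac12\delta(\Lambda r)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function
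$$
u:=\min\Bigl\{1,\frac{\log^+(|f|/r)}{\log\Lambda}\Bigr\}
$$
is continuous and lies in $W^{1,2}_{\rm loc}(\D)$. It equals $0$ where $|f|\le r$ and $1$ where $|f|\ge\Lambda r$, and its gradient vanishes almost everywhere on these two sets. Hence
\begin{equation}\label{energy}
\int_\D|\nabla u|^2\,dA
\le\frac K{(\log\Lambda)^2}\int_{\{r<|f|<\Lambda r\}}\frac{J_f}{|f|^2}\,dA
\le\frac{2\pi K}{\log\Lambda}=\frac1{64}.
\end{equation}
For $0<h\le1/2$, let $G_h$ be the open set of those $\omega\in\T$ for which the oscillation of $t\mapsto u(t\omega)$ on $[1-h,1)$ exceeds $1/4$. For almost every $\omega\in G_h$, the Cauchy--Schwarz inequality gives
$$
\frac1{16}\le\Bigl(\int_{1-h}^1|\nabla u(t\omega)|\,dt\Bigr)^2
\le2h\int_{1-h}^1|\nabla u(t\omega)|^2\,t\,dt .
$$
Integrating over $G_h$ and using \eqref{energy}, we get
\begin{equation}\label{bad}
\HH^1(G_h)\le h/2 .
\end{equation}

(a) Let $h:=\delta(r)$. If $h=0$, then $|f|\le r$ and we take $G=\emptyset$. Otherwise take $G:=G_h$. We have $u=1$ on $U_{\Lambda r}$, while $u=0$ on $\{|z|\le1-h\}$ by \eqref{depth}. So every point $t\omega\in U_{\Lambda r}$ has $t>1-h$ and $\omega\in G$. A radius ending in $E_{\Lambda r}$ meets $U_{\Lambda r}$, so $E_{\Lambda r}\subset G$ as well.

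(b) Let $h:=\delta(\Lambda r)$. If $h=0$, take $G'=\emptyset$. Otherwise, by \eqref{energy} and Fubini's theorem, there is $s\in(1-h,1)$ such that $u$ is absolutely continuous on the circle $s\T$, with derivative bounded by $|\nabla u|$, and
$$
\int_{s\T}|\nabla u|^2\,d\HH^1\le\frac1{64h}.
$$
By \eqref{depth}, $M(s)>\Lambda r$, so $u(s\omega_0)=1$ for some $\omega_0\in\T$. Let $I\subset\T$ be an arc of length $h$ containing $\omega_0$. By the Cauchy--Schwarz inequality, $u$ oscillates by at most $1/8$ on $sI$, so $u\ge7/8$ there. Put $G':=I\setminus(G_h\cup N_f)$. Then $\HH^1(G')\ge h/2$ by \eqref{bad}. On $\mathcal C(G',h)$ we have $u\ge7/8-1/4$, that is, $|f|\ge\Lambda^{5/8}r$. This gives both inclusions.
\end{proof}

The second lemma bounds the length of the level sets from below and, on average, from above.

\begin{lem}\label{length}
The function $L(r):=\HH^1(F_r)$ is Lebesgue measurable, and
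\begin{enumerate}
\item[(a)] $L(r)\ge\delta(r)$ for $r>r_0$;
\item[(b)] $\displaystyle\int_r^\infty L(t)^2\,\frac{dt}t\le2\pi K|U_r|$ for $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The preimage of the segment $[f(0),y)\subset\Omega$ starts at $0$ and leaves every compact subset of $\D$. So each circle $s\T$, $0<s<1$, contains a point where $|f|\le r_0$. If $s>1-\delta(r)$, it also contains a point where $|f|>r$, by \eqref{depth}, and hence it meets $F_r$. Thus the image of $F_r$ under the $1$-Lipschitz map $z\mapsto|z|$ contains an interval of length $\delta(r)$.

(b) Let $g:=f^{-1}$. For almost every $t$, the injective map $g$ is locally absolutely continuous on the arcs of $\Omega\cap t\T$, so $L(t)$ is the integral over these arcs of the modulus of the tangential derivative of $g$. Therefore $L$ is measurable by Fubini's theorem, and $L(t)^2\le2\pi t\int_{\Omega\cap t\T}|Dg|^2\,d\HH^1$ for almost every $t$. Consequently,
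\[
\int_r^\infty L(t)^2\,\frac{dt}t\le2\pi K\int_{f(U_r)}J_g\,dA=2\pi K|U_r|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Fix $p>0$ and $\alpha>-1$. In subsection~\ref{s123} we show that each of (1), (2) and (3) is equivalent to
\begin{equation}\label{depthcond}
\int_0^\infty r^{p-1}\delta(r)^{\alpha+2}\,dr<\infty .
\end{equation}
Subsection~\ref{s14} treats (4), and subsections~\ref{s53} and~\ref{s25} treat (5). Constants $C$ depend only on $K$, $p$ and $\alpha$.

\subsection{Equivalence of (1), (2) and (3)}\label{s123}
By Tonelli's theorem,
$$
\int_\D|f(z)|^p(1-|z|)^\alpha\,dA(z)=p\int_0^\infty r^{p-1}|U_r|_\alpha\,dr .
$$
So (1), (2) and (3) say that $\int_0^\infty r^{p-1}\phi(r)^{\alpha+2}\,dr$ is finite for
$$
\phi(r)=|U_r|_\alpha^{1/(\alpha+2)},\qquad
\phi(r)=|U_r|^{1/2},\qquad
\phi(r)=\HH^1(E_r),
$$
respectively. By Lemma~\ref{comb}, and by \eqref{combarea} with $\beta=\alpha$ and $\beta=0$, all three functions satisfy
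$$
\phi(\Lambda r)\le C\delta(r)\quad\text{and}\quad\delta(\Lambda r)\le C\phi(r)
\qquad\text{for }r>r_0 .
$$
Since $\phi$ and $\delta$ are bounded, only large $r$ matter for convergence. The substitution $r\mapsto\Lambda r$ now shows that each of the three conditions is equivalent to \eqref{depthcond}.

\subsection{Equivalence of (1) and (4)}\label{s14}
By \eqref{koebe}, condition (4) says that
$$
Y:=\int_\D d(z)^p(1-|z|)^\alpha\,dA(z)<\infty .
$$
This follows from (1), because $d\le|f|+|y|$.

Conversely, let $Y<\infty$, and write $t^*:=(1+t)/2$ and $\kappa:=2^{(\alpha+1)/2}>1$. For $\omega\in\T$ the point $t^*\omega$ lies on $\partial B_{t\omega}$, so $|f(t^*\omega)|\le|f(t\omega)|+Cd(t\omega)$ by \eqref{koebe}. Since $\kappa>1$, we have $(a+b)^p\le\kappa a^p+Cb^p$ for all $a,b\ge0$, and thus
$$
|f(t^*\omega)|^p\le\kappa|f(t\omega)|^p+C\,d(t\omega)^p .
$$
For $1/2\le s<1$ consider the finite quantity
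$$
X(s):=\int_{1/2}^s\int_\T|f(t\omega)|^p(1-t)^\alpha\,d\HH^1(\omega)\,dt .
$$
As $(1-t^*)^\alpha\,dt^*=\kappa^{-2}(1-t)^\alpha\,dt$, we obtain
\begin{align*}
X(s)\le X(s^*)
&=X(3/4)+\kappa^{-2}\int_{1/2}^s\int_\T|f(t^*\omega)|^p(1-t)^\alpha\,d\HH^1(\omega)\,dt\\
&\le X(3/4)+\kappa^{-1}X(s)+CY .
\end{align*}
Hence $X$ is bounded, which gives (1).

\subsection{(5) implies (3)}\label{s53}
By Lemma~\ref{length}(a), condition (5) implies \eqref{depthcond}, and hence all of (1)--(4).

\subsection{(2) implies (5) when \texorpdfstring{$-1<\alpha\le0$}{alpha is at most 0}}\label{s25}
Here $\alpha+2\le2$, and $dt/t$ is a probability measure on $(r,er)$. Jensen's inequality and Lemma~\ref{length}(b) give
$$
\int_r^{er}L(t)^{\alpha+2}\,\frac{dt}t\le\bigl(2\pi K|U_r|\bigr)^{\frac{\alpha+2}2}.
$$
Integrating against $r^{p-1}\,dr$ and changing the order of integration, we find
$$
\frac{1-e^{-p}}p\int_0^\infty t^{p-1}L(t)^{\alpha+2}\,dt
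\le(2\pi K)^{\frac{\alpha+2}2}\int_0^\infty r^{p-1}|U_r|^{\frac{\alpha+2}2}\,dr .
$$
So (2) implies (5), and Theorem~\ref{main} is proved.\qed

\begin{rem}
The set $\{s:M(s)>r\}$ is an interval of length $\delta(r)$ ending at $1$. By Tonelli's theorem, the integral in \eqref{depthcond} therefore equals
$$
\frac{\alpha+2}p\int_0^1M(s)^p(1-s)^{\alpha+1}\,ds .
$$
Thus the proof also yields the maximum modulus criterion of \cite{KLP}, as well as the case of \cite[Theorem 1.1]{BKL} that is used there as an input.
\end{rem}

\section{Proof of Theorem \ref{sharp}}\label{example}

We rearrange a row of small squares into a grid of larger ones and repeat this inside each square. Horizontal segments close to the row then have long images.

\subsection{A self-similar quasiconformal mapping}
Given $\alpha>0$, choose a positive integer $n$ with $n^\alpha>2^{\alpha+3}$, and let $Q:=[-1,1]^2\subset\mathbb C$. Let $c_1,\dots,c_{n^2}$ be the midpoints of the $n^2$ equal subintervals of $[-1,1]$, and let $c_1',\dots,c_{n^2}'$ be the centers of the $n^2$ equal subsquares of $Q$. Put
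$$
\sigma_j(w):=c_j+\frac w{2n^2},\qquad \sigma_j'(w):=c_j'+\frac w{2n}.
$$
Each of the families $\{\sigma_j(Q)\}$ and $\{\sigma_j'(Q)\}$ consists of disjoint closed squares in the interior of $Q$. The first can be deformed smoothly into the second through such families, by shrinking, translating and enlarging the squares. Extending this isotopy gives an orientation-preserving diffeomorphism $\Phi_1$ of $\mathbb C$ that is the identity outside $Q$ and equals $\sigma_j'\circ\sigma_j^{-1}$ on $\sigma_j(Q)$. By compactness, $\Phi_1$ is $K$-quasiconformal for some $K$.

Define $\Phi_{k+1}:=\sigma_j'\circ\Phi_k\circ\sigma_j^{-1}$ on each $\sigma_j(Q)$, and $\Phi_{k+1}:=\Phi_1$ elsewhere. The pieces match because $\Phi_k$ fixes $\partial Q$ pointwise. So every $\Phi_k$ is a piecewise smooth $K$-quasiconformal homeomorphism, and
$$
\|\Phi_{k+2}-\Phi_{k+1}\|_\infty\le\frac1{2n}\|\Phi_{k+1}-\Phi_k\|_\infty .
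$$
Thus $\Phi_k$ converges uniformly to a map $\Phi$. A nonconstant uniform limit of $K$-quasiconformal homeomorphisms of $\mathbb C$ is again one \cite{AIM}, so $\Phi$ is $K$-quasiconformal. It is the identity off the interior of $Q$, and
\begin{equation}\label{selfsim}
\Phi\circ\sigma_j=\sigma_j'\circ\Phi\quad\text{on }Q .
\end{equation}

\subsection{Length estimates for images of horizontal segments}
For $|t|\le1$ let $I_t:=[-1,1]+it$ and $\ell(t):=\HH^1(\Phi(I_t))$. Since $\Phi$ fixes the endpoints of $I_t$, we have $\ell(t)\ge2$. The segment $I_{t/(2n^2)}$ contains the $n^2$ disjoint segments $\sigma_j(I_t)$, so \eqref{selfsim} gives $\ell(t/(2n^2))\ge\frac n2\,\ell(t)$. By induction,
\begin{equation}\label{long}
\ell(t)\ge(n/2)^k\qquad\text{for }|t|\le(2n^2)^{-k},\quad k\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}
Let $\Psi(w):=\max\{|\operatorname{Re}w|,|\operatorname{Im}w|\}\,w/|w|$, with $\Psi(0):=0$. This is an orientation-preserving bi-Lipschitz homeomorphism of $\mathbb C$. Define
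$$
f(z):=\Psi\bigl(2i+\Phi^{-1}(4z-2i)\bigr),\qquad z\in\D .
$$
Then $f$ is quasiconformal and $f(0)=0$. It is bounded, so (1) holds for every $p>0$.

If $w\in I_t$ with $|t|\le1$, the point $z=(\Phi(w)+2i)/4$ satisfies $|z|\le\sqrt{10}/4<1$ and $|f(z)|=|\Psi(w+2i)|=2+t$. Hence $\HH^1(F_{2+t})\ge\ell(t)/4$. By \eqref{long}, for every $k$,
$$
4^{\alpha+2}\int_1^3\HH^1(F_r)^{\alpha+2}\,dr
\ge(2n^2)^{-k}\Bigl(\frac n2\Bigr)^{k(\alpha+2)}
=\Bigl(\frac{n^\alpha}{2^{\alpha+3}}\Bigr)^k .
$$
The right side tends to infinity with $k$, so (5) fails for every $p>0$.\qed

\end{document}
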